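# Long borders: a short proof of the de Luca–Zamboni theorem on prefixal factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca and Zamboni proved that a Sturmian word lies in their class $\mathcal P_\infty$, defined by iterating prefixal factorizations, if and only if it is nonsingular. We give a short proof. We first show that an arbitrary infinite word lies in $\mathcal P_\infty$ exactly when the length of the longest border of its $n$-th prefix tends to infinity. We then compute the lower limit of this length for every Sturmian word. No Sturmian morphisms are used. The same criterion gives a one-paragraph proof of their inclusion $\mathbf P\subseteq\mathcal P_\infty$.

## 1. Introduction

Let $x=x_0x_1\cdots$ be an infinite word over a finite alphabet, and write $x[i,j)=x_i\cdots x_{j-1}$. A *border* of a finite word is a nonempty proper prefix that is also a suffix. A nonempty word with no border is *unbordered*.

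A *prefixal factorization* of $x$ is a factorization $x=V_0V_1\cdots$ into nonempty prefixes of $x$. Let $\mathcal P_1$ be the class of words that have one. Each $x\in\mathcal P_1$ has finitely many unbordered prefixes and factors uniquely into them (Lemma 1 below). Renaming the distinct factors as distinct letters gives the *derived word* $\delta(x)$. We write $x\in\mathcal P_m$ if $x,\delta(x),\dots,\delta^{m-1}(x)$ all lie in $\mathcal P_1$, and we put $\mathcal P_\infty=\bigcap_m\mathcal P_m$.

A *Sturmian* word is an aperiodic balanced word over $\{0,1\}$. It is *standard* if each of its prefixes $v$ is left special, meaning that $0v$ and $1v$ are both factors. It is *singular* if it equals $uS$ with $u$ nonempty and $S$ standard.

**Main Theorem** (de Luca and Zamboni [1, §6]). *A Sturmian word belongs to $\mathcal P_\infty$ if and only if it is nonsingular.*

### Previous work

The only proof I know is the original one. It has four ingredients:

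- the classification of the unbordered factors of Sturmian words;
- a three-case desubstitution lemma, which follows unbordered prefixes through the four elementary Sturmian morphisms and shows that $\delta(x)$ is again Sturmian;
- a second case analysis, which follows singularity through those morphisms;
- two inductions, one on the level $m$ and one on $|u|$, each split into cases.

The same paper proves $\mathbf P\subseteq\mathcal P_\infty$. Here $\mathbf P$ is the class of words that have a monochromatic factorization under every finite colouring of the nonempty finite words. Wojcik and Zamboni [3] later proved the stronger statement, conjectured in [2], that $\mathbf P$ consists of the periodic words. Their result does not decide which aperiodic words lie in $\mathcal P_\infty$.

There is also related work on borders in Sturmian words. Currie and Saari [4] study the least periods of factors. Gabric, Rampersad and Shallit determine all periods of the prefixes of standard words by Ostrowski numeration [5]. They also study a different factorization, which removes shortest borders from both ends [6]. We use none of these results.

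### What is new

For $n\ge1$, let $b_x(n)$ be the length of the longest border of $x[0,n)$, or $0$ if there is none. This is the failure function of string matching. Put
$$\ell(x)=\liminf_{n\to\infty}b_x(n)\in\{0,1,2,\dots,\infty\}.$$

**Theorem A.** *An infinite word $x$ belongs to $\mathcal P_\infty$ if and only if $\ell(x)=\infty$.*

**Theorem B.** *Let $x$ be Sturmian. If $x$ is nonsingular, then $\ell(x)=\infty$. If $x=uS$ with $u$ nonempty and $S$ standard, then $\ell(x)=|u|-1$.*

The Main Theorem follows at once. To my knowledge, both the criterion in Theorem A and the formula in Theorem B are new.

Theorem A removes the iteration from the definition of $\mathcal P_\infty$, so we never need to identify the derived word of a Sturmian word. None of the four ingredients above is used. The only fact about Sturmian words that we import is their textbook description by a slope and an intercept.

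## 2. Proof of Theorem A

The first lemma shows that $\delta$ is well defined. It is known (see [1, §3] and [2]), and we include a proof for completeness.

**Lemma 1.**

(a) *In a prefixal factorization of $x$, every occurrence of an unbordered prefix of $x$ lies inside a single factor.*

(b) *We have $x\in\mathcal P_1$ if and only if $\ell(x)\ge1$. In that case $x$ has a unique factorization $U_0U_1\cdots$ into unbordered prefixes, and $U_k$ is the longest unbordered prefix of $x$ that occurs at position $c_k=|U_0\cdots U_{k-1}|$.*

*Proof.* (a) Otherwise the last factor that meets the occurrence starts strictly inside it. Their overlap is a prefix of $x$, hence a border of the unbordered prefix, which is impossible.

(b) The condition $\ell(x)\ge1$ says that $x$ has finitely many unbordered prefixes. If $x=V_0V_1\cdots$ is prefixal, this holds, because by (a) they all have length at most $|V_0|$.

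Conversely, suppose there are finitely many. Every nonempty prefix of $x$ ends with an unbordered prefix, namely its shortest nonempty suffix that is a prefix of $x$. Removing such suffixes repeatedly writes every prefix of $x$ as a product of unbordered prefixes. By König's lemma, $x$ itself is such a product. The description of $U_k$ follows from (a), and it implies uniqueness. ∎

Call the $U_k$ *blocks*, and put $N=|U_0|$. By (b), no unbordered prefix is longer than $N$. Hence $U_k$ is determined by the $N$ letters starting at position $c_k$.

**Lemma 2.** *Let $x\in\mathcal P_1$ and $y=\delta(x)$.*

(a) *$\ell(x)\ge\ell(y)+1$.*

(b) *If $\ell(x)=\infty$, then $\ell(y)=\infty$.*

*Proof.* (a) Let $r$ be an integer with $0\le r\le\ell(y)$. We show that $b_x(n)\ge r+1$ for all large $n$. For $r=0$ this is Lemma 1, so let $r\ge1$. Choose $k$ with $c_k<n\le c_{k+1}$. When $n$ is large, both $y[0,k)$ and $y[0,k+1)$ have a border of length at least $r$.

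If $n=c_k+1$, use the first border. It gives
$$U_0\cdots U_{q-1}=U_{k-q}\cdots U_{k-1},\qquad r\le q<k.$$
Both occurrences are followed by the letter $x_0$, since every block begins with it. Hence $b_x(n)\ge q+1$.

If $n\ge c_k+2$, use the second border. It gives
$$U_0\cdots U_{q-1}=U_{k-q+1}\cdots U_k,\qquad r\le q\le k.$$
Hence $x[c_{k-q+1},n)$ is a border of $x[0,n)$, of length at least $(q-1)+2=q+1$.

(b) Put $n=c_k+N$ and $B=b_x(n)$, with $k$ large enough that $B\ge N$. The border $x[n-B,n)$ begins with $U_0$. By Lemma 1(a), this occurrence of $U_0$ lies inside a block. No block is longer than $U_0$, so the occurrence is a whole block. Thus $n-B=c_j$ for some $1\le j\le k$.

Now $x[c_j,c_k+N)$ is a prefix of $x$, and each block is determined by the $N$ letters at its starting position. So, successively,
$$U_j=U_0,\quad U_{j+1}=U_1,\quad\dots,\quad U_k=U_{k-j}.$$
It follows that
$$b_y(k)\ \ge\ k-j\ \ge\ \frac{c_k-c_j}{N}\ =\ \frac BN-1,$$
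which tends to infinity with $k$. ∎

*Proof of Theorem A.* If $x\in\mathcal P_m$, then $\ell(x)\ge m$ by Lemma 2(a). So $x\in\mathcal P_\infty$ implies $\ell(x)=\infty$. Conversely, by Lemmas 1(b) and 2(b), the class of words with $\ell=\infty$ is contained in $\mathcal P_1$ and is closed under $\delta$. It is therefore contained in $\mathcal P_\infty$. ∎

## 3. Proof of Theorem B

We use the classical description of Sturmian words, which goes back to Morse and Hedlund [7]; see [8, §§2.1.2–2.1.3].

> Every Sturmian word has the form $x_k=H(k+1)-H(k)$, where either $H(k)=\lfloor k\alpha+\rho\rfloor$ for all $k\ge0$, or $H(k)=\lceil k\alpha+\rho\rceil$ for all $k\ge0$. The *slope* $\alpha\in(0,1)$ is irrational and is the frequency of the letter $1$. The *intercept* $\rho$ is real. The unique standard word of slope $\alpha$ is the one with $\rho=\alpha$, for which the two roundings give the same word.

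Fix such a word $x$, and consider the rounding error
$$D(k)=H(k)-k\alpha-\rho\qquad(k\ge0).$$
Its values lie in $(-1,0]$ in the floor case and in $[0,1)$ in the ceiling case. Since $\alpha$ is irrational, they are distinct and dense in that interval. Writing $|w|_1$ for the number of ones in $w$, we have
$$D(l)-D(k)=|x[k,l)|_1-\alpha(l-k)\qquad(k\le l).\tag{1}$$

A Sturmian word determines its intercept modulo $1$. Indeed, by (1) it determines the numbers $D(k)-D(0)$, and these are dense in a unit interval whose endpoints are congruent to $\rho$.

The suffix $x_{i+1}x_{i+2}\cdots$ has intercept $(i+1)\alpha+\rho$. It is therefore standard exactly when $i\alpha+\rho\in\mathbb Z$. Together with density, this gives
$$x_{i+1}x_{i+2}\cdots\text{ is standard}\iff D(i)=0\iff D\text{ has a global maximum or minimum at }i.\tag{2}$$

Since $D$ has at most one zero, Theorem B follows from (2) and the next two lemmas.

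**Lemma 3.** *If $D(i)=0$, then $\ell(x)\le i$.*

*Proof.* The numbers $|D(k)|$ for $k>i$ are positive and have infimum $0$. So there are infinitely many $n>i$ such that
$$|D(n)|<|D(k)|\quad\text{whenever }i<k<n.$$
Take such an $n$, and suppose that $r=b_x(n)>i$. Deleting the first $i$ letters of the border gives $x[i,r)=x[n-r+i,n)$. By (1) and $D(i)=0$,
$$D(n)=D(r)+D(n-r+i).$$
Since $D$ never changes sign, $|D(n)|\ge|D(r)|$. As $i<r<n$, this contradicts the choice of $n$. So $b_x(n)\le i$ for infinitely many $n$. ∎

For the converse, we enclose the points $(k,H(k))$, $0\le k\le n$, in a strip of least vertical width. Two of the points lie on the same edge of the strip, and their horizontal distance is a period. The idea comes from the "leaning points" of digital geometry (see [9]). The argument below is self-contained.

**Lemma 4.** *If $\ell(x)<\infty$, then $D$ has a global maximum or minimum at some $i\le\ell(x)$.*

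*Proof.* Fix $n\ge1$. For real $t$, put
$$g_t(k)=D(k)+tk\quad(0\le k\le n),\qquad W(t)=\max g_t-\min g_t.$$
The function $W$ is continuous, and $W(t)\ge|g_t(n)-g_t(0)|\ge n|t|-1$. So $W$ attains its minimum at some $t_n$. Moreover
$$W(t_n)\le W(0)<1,\qquad\text{and hence}\qquad|t_n|<2/n.$$
Write $g=g_{t_n}$.

*The function $g$ attains its maximum or its minimum at least twice.* Otherwise it has a unique maximum point $a$ and a unique minimum point $a'\ne a$. Then, for all $t$ near $t_n$,
$$W(t)=D(a)-D(a')+t(a-a'),$$
and this has no local minimum. So there are indices $i_n<j_n\le n$ at which $g$ takes the same extreme value. Put $p=j_n-i_n$.

*The word $x[0,n)$ has period $p$.* For $0\le k\le n-p$, the numbers
$$g(k+p)-g(k)=H(k+p)-H(k)+(t_n-\alpha)p$$
are all congruent modulo $1$. The one with $k=i_n$ is zero, and all have absolute value at most $W(t_n)<1$. So they are all zero. Since $x_k=g(k+1)-g(k)+\alpha-t_n$, we get $x_{k+p}=x_k$ for $0\le k<n-p$. Consequently
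$$b_x(n)\ \ge\ n-p\ \ge\ i_n.$$

Now let $n$ run through the infinitely many values with $b_x(n)=\ell(x)$. For these, $i_n\le\ell(x)$. Pass to a subsequence on which $i_n$ is a constant $i$ and the extremum is always of the same kind. If it is a maximum, then for each fixed $k$ and all $n\ge k$ in the subsequence,
$$D(k)+t_nk\le D(i)+t_ni.$$
Since $t_n\to0$, we obtain $D(k)\le D(i)$ for every $k$. If it is a minimum, the inequalities are reversed. ∎

This proves Theorem B, and with Theorem A it proves the Main Theorem.

The proof also gives an explicit bound in the singular case. Since $x\in\mathcal P_m$ implies $\ell(x)\ge m$, a singular word $uS$ does not belong to $\mathcal P_{|u|}$.

## 4. Two further results of de Luca and Zamboni

This section is not needed for the Main Theorem. It shows that Theorem A also gives direct proofs of two general results from [1, §5].

**Corollary 5.** $\mathbf P\subseteq\mathcal P_\infty$.

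*Proof.* Let $x\in\mathbf P$ and $m\ge1$. Colour each nonempty prefix $v$ of $x$ by the pair
$$\bigl(\min(|v|,m),\ x[\,|v|,|v|+m)\bigr),$$
and give all other words one extra colour. Let $x=V_0V_1\cdots$ be monochromatic. Since $V_0$ is a prefix of $x$, so is every $V_i$.

If $|V_0|<m$, then all the $V_i$ are equal, so $x$ is periodic and $\ell(x)=\infty$.

Otherwise every $V_i$ begins with $z=x[0,m)$, so $V_iz$ occurs at position $s_i=|V_0\cdots V_{i-1}|$. In particular $V_0z$ is a prefix of $x$. The colours agree, so every $V_iz$ is a prefix of $x$. Thus, for $i\ge1$ and $s_i+m\le n<s_{i+1}+m$, the word $x[s_i,n)$ is a border of $x[0,n)$ of length at least $m$.

In both cases $\ell(x)\ge m$. Since $m$ is arbitrary, Theorem A applies. ∎

The inclusion is strict, by the Main Theorem and the fact that no Sturmian word lies in $\mathbf P$ [2, 3].

**Corollary 6.** *Every $x\in\mathcal P_\infty$ is uniformly recurrent.*

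*Proof.* Given $m\ge1$, choose $M\ge m$ with $b_x(n)\ge m$ for all $n>M$. Passing repeatedly to the longest border shows that every prefix of length at least $M$ ends with a prefix whose length lies between $m$ and $M$. So every factor of length $M$ contains $x[0,m)$. Every factor of $x$ occurs in some $x[0,m)$, and the result follows. ∎
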